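\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\wm}{w_{\max}}

\begin{document}
\title{Maximum Weight Matching using Arbitrary Odd Sets:\\ Max-Product Belief Propagation for Every Tight Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Chertkov, Gelfand, Park and Shin gave a graphical transformation under which max-product Belief Propagation (BP) finds a Maximum Weight Matching (MWM), provided that the Linear Programming (LP) relaxation with a family of edge-disjoint odd cycles has a unique and integral solution. We remove every restriction on the family: it may consist of cycles or blossoms, intersecting in any way. In fact, we transform an arbitrary finite Graphical Model (GM) locally, so that unmodified BP reaches a correct fixed point whenever the LP solution is unique and integral. The transformation has one parameter, a step size, which must be small compared with the margin of that solution. Next, we show that a scaled version converges in a number of rounds logarithmic in the weights. For edge-disjoint cycles this replaces a pseudo-polynomial bound by a polynomial one. Finally, we show that tightness is needed for local transformations, whereas a non-local one lets a single run of BP solve MWM with integer weights on every graph in polynomial time.
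\end{abstract}

\section{Introduction}

A Graphical Model (GM) describes a probability distribution as a product of local factors. Max-product Belief Propagation (BP) is the standard distributed heuristic for finding its Maximum A Posteriori (MAP) assignment. On a GM with loops BP may oscillate or settle on a wrong answer, and most guarantees against this go through a Linear Programming (LP) relaxation.

The Maximum Weight Matching (MWM) problem has been the main test case. BP solves it on bipartite graphs \cite{BSS}, and on general graphs when the LP with degree constraints has a unique and integral solution \cite{SMW}. Ahn, Chertkov, Gelfand, Park and Shin \cite{ACGPS} extended this to the LP with edge-disjoint odd cycles by transforming the GM, and suggested that the approach should apply to other MAP problems. Park and Shin \cite{PS} gave a general criterion covering these results. Besides tightness, it requires that each variable lie in at most two factors and that each factor have an exchange property; see also \cite{EH}. Tightness alone is not enough for BP on the given model \cite{SSW}. Blossom-BP \cite{APCS} handles all graphs, but it uses $O(|V|^2)$ runs of BP and changes the graph between them. The bounds for a single run are pseudo-polynomial, and for the standard model of the assignment problem this cannot be improved \cite{Hol}.

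Another line of work changes the algorithm instead of the model. It includes reweighted and dual coordinate methods \cite{WJW,GJ} and dual decomposition \cite{KPT,AD3}. Ruozzi and Tatikonda \cite{RT} derive reweighted updates from BP on a graph with split nodes, although their convergent schemes use fractional multiplicities that no longer describe a graph. Splitting has also been combined with damping \cite{CGZ}.

We keep the algorithm unchanged: BP is synchronous, undamped and started from uniform messages. Our results are as follows.
\begin{itemize}
\item A local transformation makes BP converge to the MAP assignment of \emph{any} GM whose LP solution is unique and integral (Theorem \ref{thm:main}). Neither structural condition of \cite{PS} is needed. For MWM, any family of odd cycles or blossoms is allowed.
\item The number of rounds can be made logarithmic in the weights (Theorem \ref{thm:scale}). In the setting of \cite{ACGPS}, with integer weights, it is then polynomial in the input length (Corollary \ref{cor:cycles}).
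\item If the LP is not tight, the time average of the BP estimates solves it approximately (Theorem \ref{thm:avg}). If locality is given up, tightness can be dropped altogether (Theorem \ref{thm:all}).
\end{itemize}

The earlier proofs look for an alternating path in the computation tree, and the structural conditions serve to provide that path. We do not use the tree. We replace each edge of the factor graph by a bundle of parallel bits which acts as a memory cell. BP on the new model then carries out, exactly, a variant of the subgradient method of \cite{KPT}. Our analysis of that iteration uses classical ideas: the perceptron argument \cite{Nov}, Hoffman's error bound \cite{Hof} and geometrically decreasing steps \cite{Gof}. To our knowledge, the transformation and the resulting guarantees for BP are new.

\subsection{Organization}

Section \ref{sec:pre} fixes notation and recalls the theorem of \cite{ACGPS}. Section \ref{sec:main} gives the transformation and the main theorem. Section \ref{sec:scale} improves the rate, Section \ref{sec:loose} treats relaxations that are not tight, and Section \ref{sec:concl} lists what remains open.

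\section{Preliminaries}\label{sec:pre}

\subsection{Graphical Models for Matchings and Other Problems}

Let $E$ be a finite set with weights $w\in\mathbb R^E$, and put $\wm=\max_e|w_e|>0$. A factor $\alpha$ consists of a subset of $E$, also written $\alpha$, and a set $X_\alpha\subseteq\{0,1\}^\alpha$ of allowed configurations. We consider
\begin{equation}\label{eq:gm}
\Pr[x]~\propto~ e^{w\cdot x}\prod_\alpha \mathbf 1[x_\alpha\in X_\alpha],\qquad x\in\{0,1\}^E .
\end{equation}
An assignment is \emph{valid} if its probability is positive, and we assume that one exists. Without loss of generality, every variable lies in some factor and no $X_\alpha$ is constant in a coordinate. Every finite GM can be written in this form, using one indicator for each value of a variable and one for each nonzero entry of a factor table.

Let $I=\{(\alpha,e):e\in\alpha\}$ be the set of \emph{incidences} and $N=|I|$. Let $d_e$ be the number of factors containing $e$, and put $d=\max_e d_e$ and $h=\max_\alpha|\alpha|$.

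For MWM, $E$ is the edge set of a graph $G=(V,E)$. Let $\mathcal C$ be any family of subgraphs $C$, each with an odd number $|C|\ge3$ of vertices. The model C-GM has one factor for each of the inequalities
\begin{equation}\label{eq:clp}
\sum_{e\ni v}x_e\le1\quad(v\in V),\qquad\qquad \sum_{e\in E(C)}x_e\le\frac{|C|-1}{2}\quad(C\in\mathcal C).
\end{equation}
Cycles give the odd-cycle inequalities, and induced subgraphs give Edmonds' blossom inequalities. For every $\mathcal C$, the valid assignments are the matchings of $G$.

\subsection{Belief Propagation and Linear Programming}

We write messages as logarithms of ratios. Initially $m^0_{\alpha\to e}=0$, and one \emph{round} of BP computes
\begin{equation}\label{eq:bp}
m^t_{e\to\alpha}=w_e+\sum_{\beta\ni e,\ \beta\ne\alpha}m^t_{\beta\to e},\qquad\qquad
m^{t+1}_{\alpha\to e}=\Delta^t_\alpha(e)-m^t_{e\to\alpha}.
\end{equation}
Here the \emph{score} of $z\in X_\alpha$ is $\sum_{f\in\alpha}m^t_{f\to\alpha}z_f$, and $\Delta^t_\alpha(e)$ is the best score with $z_e=1$ minus the best score with $z_e=0$. The belief of $e$ is $w_e+\sum_{\alpha\ni e} m^t_{\alpha\to e}$. The estimate of $x_e$ is $1$, $0$ or `?' according as the belief is positive, negative or zero. This is the algorithm of \cite{ACGPS}, where one round counts as two iterations.

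The relaxation of \eqref{eq:gm} is
\[
\mbox{LP}:\quad \max\ w\cdot x\quad\mbox{s.t.}\quad x\in P=\{x\in[0,1]^E:\ x_\alpha\in\conv X_\alpha\mbox{ for all }\alpha\}.
\]
For C-GM, $P$ is defined by \eqref{eq:clp} and $x\geq0$, and the relaxation is called C-LP. If the LP has a unique solution $x^*$, its \emph{margin} is
\[
c=\inf_{x\in P\setminus\{x^*\}}\frac{w\cdot(x^*-x)}{\|x^*-x\|_1}\ \in\ (0,\wm],
\]
with $c=\wm$ if $P$ is a single point.

Suppose that $\mathcal C$ consists of edge-disjoint cycles. The model C-GM$'$ of \cite{ACGPS} replaces the edges of each cycle by one bit for each of its vertices. The factor of the cycle allows exactly the vertex sets covered by its matchings. The new weights $w'$ are determined by requiring that the bits at the two ends of a cycle edge $e$ have total weight $w_e$.

\begin{theorem}[\cite{ACGPS}]\label{thm:old}
If $\mathcal C$ consists of edge-disjoint odd cycles and C-LP has a unique and integral solution, then BP on C-GM$'$ converges to the MWM in $O(w'_{\max}/c)$ iterations.
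\end{theorem}

\section{Graphical Transformation for Arbitrary Constraints}\label{sec:main}

We first choose integers that will break ties. Call two points of $X_\alpha$ \emph{adjacent} if they span an edge of $\conv X_\alpha$. Fix positive integers $r=[r_i:i\in I]$ and $M$ such that
\begin{equation}\label{eq:tie}
0<|r_\alpha\cdot(z-z')|<M\quad\mbox{for adjacent }z,z'\in X_\alpha,\qquad\qquad \sum_{\alpha\ni e}r_{\alpha e}<M\quad\mbox{for } e\in E.
\end{equation}
Such integers exist with $M=1+(h+d)\max_\alpha|X_\alpha|^2$: by a union bound, some $r_\alpha$ with entries in $\{1,\dots,|X_\alpha|^2\}$ separates all points of $X_\alpha$. Call $\alpha$ an \emph{exchange factor} if adjacent points differ in at most two coordinates. If all factors are of this kind, we can let $r_\alpha$ number the variables $1,\dots,|\alpha|$ and take $M=(d+1)h$. This applies to C-GM for every $\mathcal C$, because each of its factors is the set of independent sets of a uniform matroid.

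Fix a \emph{step} $\eta>0$. Put $D=\eta/(2M)$, and let $\hat w_e$ be a multiple of $\eta$ nearest to $w_e$. Let $J_0$ and $J_1$ be disjoint sets of size $M+1$. To each incidence $i=(\alpha,e)$ we attach two bits $z_i,u_i$ and a \emph{bundle} of bits $y_i=[y_{ij}:j\in J_0\cup J_1]$. The bundle \emph{encodes} $a\in\{0,1\}$ if exactly one of its bits differs from $a$. We call that bit the \emph{dissenter}.

The new model, $\eta$-GM, has the variables $x,z,u,y$ and two kinds of factors.
\begin{itemize}
\item The factor $\phi_\alpha$ contains $z_i,u_i,y_i$ for all $i=(\alpha,e)$. It requires that $z_\alpha\in X_\alpha$ and that each $y_i$ encode $z_i$. It also requires $u_i=0$ if the dissenter of $y_i$ lies in $J_{z_i}$, and $u_i=1$ otherwise.
\item The factor $\phi_e$ contains $x_e$ and $y_i$ for all $i=(\alpha,e)$. It requires that each $y_i$ encode $x_e$.
\end{itemize}
The weights are
\[
x_e:\ \ \hat w_e-D\sum_{\alpha\ni e}r_{\alpha e},\qquad\quad z_i:\ \ Dr_i,\qquad\quad u_i:\ \ -D,\qquad\quad y_{ij}:\ \ 0 .
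\]

The model has $O(NM)$ binary variables. In a valid assignment $z_{\alpha e}=x_e$, so the terms $Dr_i$ cancel. Summing over the position of a dissenter gives $(M+1)(1+e^{-D})$, whatever the value of $x_e$. Hence the marginal distribution of $x$ is exactly \eqref{eq:gm} with weights $\hat w$. The MAP assignments consist of a MAP assignment $x$ for $\hat w$, with $u=0$ and each dissenter placed anywhere in $J_{x_e}$.

\begin{theorem}\label{thm:main}
Suppose that the LP has a unique and integral solution $x^*$, and let $0<\eta\le c/(8d)$. Then BP on $\eta$-GM reaches a fixed point within
\[
O\big(\kappa^2N(\wm/\eta+N)\big)
\]
rounds, where $\kappa$ depends only on the sets $X_\alpha$. At this fixed point the estimate of $x$ is $x^*$. Every variable on which the MAP assignments of $\eta$-GM agree receives their common value, and the others receive `?'.

For C-GM with an arbitrary family $\mathcal C$, the number of rounds is also $O\big(N(\wm/\eta)^2\big)$.
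\end{theorem}

With $\eta=c/(8d)$, the first bound is linear in $\wm/c$ for a fixed structure, as in Theorem \ref{thm:old} and \cite{PS}. The second is polynomial in $|V|$, $|\mathcal C|$ and $\wm/c$.

For integer weights, $\eta$ can be chosen without knowing $w$. Suppose that every vertex of $P$ has a common denominator at most $Q$. Since $\|x^*-x\|_1$ is affine on $P$, the infimum defining $c$ is attained at a vertex, so $c\ge1/(Q|E|)$. Thus $\eta=1/(8dQ|E|)$ serves for all integer weights, and no rounding occurs.

Because blossoms may now be nested, every MWM instance with a unique solution is covered by a small family.

\begin{corollary}\label{cor:laminar}
Suppose that $w$ is integral and the MWM is unique. There is a laminar family $\mathcal C$ of at most $|V|/2$ blossoms for which Theorem \ref{thm:main} applies with $c\ge1/|V|$. For $\eta=1/(8d|V|)$, BP converges in a number of rounds polynomial in $|V|$ and $\wm$.
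\end{corollary}
\begin{proof}
Let $x^*$ be the MWM, and put $\sigma=2x^*-\mathbf 1$. Every other matching $x$ satisfies $w\cdot(x^*-x)\ge1\ge\|x^*-x\|_1/|V|$. So $x^*$ is also optimal for $w-\sigma/|V|$. The LP with all blossoms is integral \cite{Edm}, and it has an optimal dual solution supported on a laminar family of odd sets \cite{CM}. Let $\mathcal C$ be this family for the weights $w-\sigma/|V|$. Then $x^*$ solves C-LP for those weights, which says that $c\ge1/|V|$. A laminar family of odd sets of size at least three has at most $|V|/2$ members.
\end{proof}

\subsection{Main Lemmas required to prove Theorem \ref{thm:main}}

Let $\mathcal Z=\prod_\alpha X_\alpha\subseteq\{0,1\}^I$, and let $B$ be the copying map $(Bx)_{\alpha e}=x_e$. Starting from $\lambda^0=0\in\mathbb R^I$, consider the following \emph{stages}:
\begin{equation}\label{eq:iter}
\begin{aligned}
z^k&=\argmax_{z\in\mathcal Z}\ (\lambda^k+Dr)\cdot z,\\
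x^k&=\argmax_{x\in\{0,1\}^E}\ g^k\cdot x,\qquad\mbox{where } g^k=\hat w-B^\top\!\left(\lambda^k+Dr-\eta z^k+\tfrac\eta2\mathbf 1\right),\\
\lambda^{k+1}&=\lambda^k+\eta s^k,\qquad\qquad\quad\ \mbox{where } s^k=Bx^k-z^k.
\end{aligned}
\end{equation}
Up to perturbations of order $\eta$, this is the subgradient method for the dual function
\[
\Phi(\lambda)=\max_{z\in\mathcal Z}\lambda\cdot z+\max_{x\in\{0,1\}^E}(w-B^\top\lambda)\cdot x .
\]
By LP duality, $\Phi$ attains its minimum, which equals the value of the LP. The first lemma needs no assumption on the LP.

\begin{lemma}\label{lem:sim}
Both maximizers in \eqref{eq:iter} are unique, and the BP estimate of $x$ at times $2k+2$ and $2k+3$ is $x^k$. If $s^k=0$, the messages are constant from time $2k+2$ on. The estimates are then $z=z^k$ and $u=0$, and for $i=(\alpha,e)$ the estimate of $y_{ij}$ is `?' if $j\in J_{x^k_e}$ and $x^k_e$ otherwise.
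\end{lemma}

\begin{lemma}\label{lem:stop}
Under the assumptions of Theorem \ref{thm:main}, we have $x^k=x^*$ and $z^k=Bx^*$ for some $k=O(\kappa^2N(\wm/\eta+N))$. For C-GM this happens for some $k\le\frac94N(\wm/\eta)^2$.
\end{lemma}

Since $|\hat w_e-w_e|<c$, the point $x^*$ is the unique optimum for $\hat w$ as well. Theorem \ref{thm:main} therefore follows from the two lemmas and the description of the MAP assignments above.

\subsection{Proof of Lemma \ref{lem:sim}}

The variables $x_e,z_i,u_i$ each lie in one factor, so they always send their weights. A bundle bit has weight zero and lies in two factors, so it passes messages between them unchanged. Fix $\lambda\in\eta\mathbb Z^I$ and put $p=\lambda/(2M)$. Let $z,g,x$ be obtained from $\lambda$ as in \eqref{eq:iter}. We compute one update of each kind of factor.

\medskip\noindent{\bf Update of $\phi_\alpha$.}
\emph{If every bit of each bundle $y_i$ sends $p_i$, then $\phi_\alpha$ returns $q_i:=Dz_i-p_i$ to the bits in $J_0$ and $q_i-D$ to the bits in $J_1$.}

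A bundle encoding $z'_i$ has $1+2Mz'_i$ ones. So the score of an allowed configuration is, up to a constant,
\[
(\lambda_\alpha+Dr_\alpha)\cdot z'-D\sum_iu_i,\qquad z'\in X_\alpha .
\]
The entries of $\lambda$ are multiples of $2MD$. By \eqref{eq:tie}, the first term therefore takes different values at adjacent points. Its maximizer $z_\alpha$ is thus unique, since otherwise the optimal face would contain an edge. Moreover, all scores differ by multiples of $D$.

The best configurations are those with $z'=z_\alpha$ and every dissenter in $J_{z_i}$. Every other configuration loses at least $D$, and moving one dissenter to the other half loses exactly $D$. A bit in $J_{z_i}$ takes both values among the best configurations, so it has $\Delta=0$. A bit in the other half equals $z_i$ in all of them, so it has $\Delta=(2z_i-1)D$. In other words,
\begin{equation}\label{eq:delta}
\Delta(y_{ij})=Dz_i\quad(j\in J_0),\qquad\qquad\Delta(y_{ij})=Dz_i-D\quad(j\in J_1).
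\end{equation}
Subtracting the incoming message $p_i$ proves the claim. Note also that $\Delta(u_i)=-D$ and that $\Delta(z_i)$ has the sign of $2z_i-1$.

\medskip\noindent{\bf Update of $\phi_e$.}
\emph{If each bundle $y_i$ sends $q_i$ on $J_0$ and $q_i-D$ on $J_1$, then $\phi_e$ returns $p_i+D(x_e-z_i)$ to every bit of $y_i$, and $\Delta(x_e)=g_e\neq0$.}

A bundle encoding $a$ has score
\[
q_i+(2Mq_i-MD)\,a-D\cdot\mathbf 1[\mbox{the dissenter is not in }J_a].
\]
We have $2Mq_i-MD=\eta z_i-\lambda_i-\eta/2$. Summing over the bundles and adding the weight of $x_e$ shows that the total coefficient of $a$ is $g_e$. Now $g_e\in MD\,\mathbb Z-D\sum_{\alpha\ni e}r_{\alpha e}$, so by \eqref{eq:tie} it is a nonzero multiple of $D$. The previous argument therefore gives \eqref{eq:delta} with $x_e$ in place of $z_i$. Subtracting the incoming messages leaves $Dx_e-q_i=p_i+D(x_e-z_i)$ on both halves.

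\medskip\noindent{\bf Timing.}
At time $0$ all bundle bits send zero. Each of them takes both values among the best configurations of $\phi_e$, so $\phi_e$ also sends them zero at time $1$. Thus the messages from $\phi_e$ to the bundles equal $\lambda^0/(2M)$ at times $0$ and $1$.

Suppose that they equal $\lambda^k/(2M)$ at times $2k$ and $2k+1$. The first update describes the messages from $\phi_\alpha$ at times $2k+1$ and $2k+2$. The second then shows that at times $2k+2$ and $2k+3$ the messages from $\phi_e$ equal $\lambda^{k+1}/(2M)$ and the belief of $x_e$ is $g^k_e$. Since $\lambda^{k+1}\in\eta\mathbb Z^I$, the induction continues.

If $s^k=0$, then $\lambda^{k+1}=\lambda^k$ and all updates repeat. The belief of $y_{ij}$ is then $(\Delta(y_{ij})-p_i)+p_i$, which is given by \eqref{eq:delta}. The beliefs of $z_i$ and $u_i$ are $\Delta(z_i)$ and $\Delta(u_i)$. This proves Lemma \ref{lem:sim}.\qed

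\subsection{Proof of Lemma \ref{lem:stop}}\label{sec:stop}

By \eqref{eq:tie}, $0<Dr_i<\eta/2$. Consequently $g^k_e$ differs from $(w-B^\top\lambda^k)_e$ by at most $\eta/2+\eta d_e\le\frac32\eta d_e$. The optimality of $z^k$ and $x^k$ gives, for all $z\in\mathcal Z$ and $x\in\{0,1\}^E$,
\begin{equation}\label{eq:approx}
\lambda^k\cdot(z-z^k)\le\tfrac12\eta\|z-z^k\|_1,\qquad (w-B^\top\lambda^k)\cdot(x-x^k)\le\tfrac32\eta\|B(x-x^k)\|_1 .
\end{equation}
Hence
\begin{equation}\label{eq:phi}
\Phi(\lambda^k)\le w\cdot x^k-\lambda^k\cdot s^k+2\eta N.
\end{equation}
For every $\lambda$ we also have $\Phi(\lambda)\ge w\cdot x^k-\lambda\cdot s^k$, and $\|s^k\|_2^2\le N$. Expanding the square gives
\begin{equation}\label{eq:step}
\|\lambda^{k+1}-\lambda\|_2^2\le\|\lambda^k-\lambda\|_2^2-2\eta\big(\Phi(\lambda^k)-\Phi(\lambda)\big)+5\eta^2N .
\end{equation}

\medskip\noindent{\bf Certificates.}
Put $\sigma=2x^*-\mathbf 1$. Let $\Lambda$ be the set of vectors $\lambda$ such that
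\begin{equation}\label{eq:cert}
\lambda\cdot(Bx^*-z)\ge4\eta\|Bx^*-z\|_1\quad(z\in\mathcal Z),\qquad\quad \sigma_e(w-B^\top\lambda)_e\ge4\eta d_e\quad(e\in E).
\end{equation}
To see that $\Lambda\neq\emptyset$, put $\tilde w_e=w_e-8\eta d_e\sigma_e$. Since $8\eta d_e\le c$, the point $x^*$ solves the LP for $\tilde w$. Let $\nu$ minimize the dual function for $\tilde w$. Then $Bx^*$ and $x^*$ attain the two maxima in that function, and so $\nu+4\eta B\sigma\in\Lambda$.

For C-GM, write \eqref{eq:clp} as $\sum_{e\in\alpha}x_e\le b_\alpha$. We may take $\nu_{\alpha e}=\pi_\alpha$, where $\pi\ge0$ minimizes
\[
\sum_\alpha b_\alpha\pi_\alpha+\sum_e\max\Big\{0,\ \tilde w_e-\sum_{\alpha\ni e}\pi_\alpha\Big\}.
\]
As $\tilde w_e\le2\wm$, truncating each $\pi_\alpha$ at $2\wm$ does not increase this expression. So for C-GM, $\Lambda$ contains a point of Euclidean norm at most $3\wm\sqrt N$.

\medskip\noindent{\bf Termination.}
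Let $\lambda^*\in\Lambda$, and put $a=\|B(x^k-x^*)\|_1$ and $b=\|Bx^*-z^k\|_1$. By \eqref{eq:approx} and \eqref{eq:cert},
\[
(\lambda^k-\lambda^*)\cdot B(x^k-x^*)\le\tfrac32\eta a-4\eta a,\qquad(\lambda^k-\lambda^*)\cdot(Bx^*-z^k)\le\tfrac12\eta b-4\eta b .
\]
The left-hand sides add up to $(\lambda^k-\lambda^*)\cdot s^k$, and $\|s^k\|_2^2\le a+b$. Therefore
\begin{equation}\label{eq:perc}
\|\lambda^{k+1}-\lambda^*\|_2^2\le\|\lambda^k-\lambda^*\|_2^2-4\eta^2(a+b).
\end{equation}
Let $R_k$ be the Euclidean distance from $\lambda^k$ to $\Lambda$. Since $a+b$ is an integer, \eqref{eq:perc} shows that $a=b=0$ occurs at most $R_k^2/(4\eta^2)$ stages after stage $k$. Taking $k=0$ proves the bound for C-GM.

\medskip\noindent{\bf The linear bound.}
Hoffman's theorem \cite{Hof} assigns to each matrix $A$ a constant $\kappa$ with the following property. If $A\lambda\le a$ is feasible, then a point violating no inequality by more than $\varepsilon$ is within Euclidean distance $\kappa\varepsilon$ of a solution.

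The first condition in \eqref{eq:cert} says that $Bx^*$ maximizes $(\lambda-4\eta B\sigma)\cdot z$ over $\mathcal Z$. It is therefore enough to impose it on the vertices of $\conv\mathcal Z$ adjacent to $Bx^*$. The matrix of the resulting system depends only on $x^*$ and the sets $X_\alpha$. We let $\kappa\ge1$ be any upper bound on its Hoffman constant over all valid $x^*$.

Define
\[
\Gamma(\lambda)=\Phi(\lambda)-w\cdot x^*=\max_{z\in\mathcal Z}\lambda\cdot(z-Bx^*)+\max_{x\in\{0,1\}^E}(w-B^\top\lambda)\cdot(x-x^*).
\]
Both maxima are nonnegative, and both vanish on $\Lambda$. A point $\lambda$ violates no inequality in \eqref{eq:cert} by more than $\Gamma(\lambda)+4\eta N$. Thus $R_k\le\kappa(\Gamma(\lambda^k)+4\eta N)$, and in particular $R_0\le2\kappa N\wm$.

For use in Section \ref{sec:scale}, let stage $k$ be run with any step $\eta_k\ge\eta$, keeping $\Lambda$ fixed. Apply \eqref{eq:step} for the step $\eta_k$, with $\lambda$ the point of $\Lambda$ nearest to $\lambda^k$. This gives
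\[
R_{k+1}^2\le R_k^2-2\eta_kR_k/\kappa+13\eta_k^2N .
\]
If $R_k\ge13\kappa N\eta_k$, the right-hand side is at most $(R_k-\eta_k/(2\kappa))^2$. Otherwise $R_{k+1}\le R_k+\eta_k\sqrt N\le14\kappa N\eta_k$. In both cases
\begin{equation}\label{eq:sharp}
R_{k+1}\le\max\big\{R_k-\eta_k/(2\kappa),\ 14\kappa N\eta_k\big\}.
\end{equation}
With $\eta_k=\eta$, we reach $R_k\le14\kappa N\eta$ within $\lceil4\kappa^2N\wm/\eta\rceil$ stages. By \eqref{eq:perc}, a further $49\kappa^2N^2$ stages suffice. This proves Lemma \ref{lem:stop}.\qed

\section{Faster Convergence using Scaling}\label{sec:scale}

Inequality \eqref{eq:sharp} suggests starting with a large step and halving it. This too can be built into a fixed GM. By a \emph{tail} of a variable we mean a path of copies of it, joined by equality factors.

\begin{theorem}\label{thm:scale}
Under the assumptions of Theorem \ref{thm:main}, put $T=\kappa^2N(\log_2(\wm/\eta)+N)$. One can attach tails of length $O(T)$ to $\eta$-GM, without changing the distribution of its variables, so that BP reaches the conclusion of Theorem \ref{thm:main} within $O(T)$ rounds. The tails depend only on $w$, $\eta$, $r$, $M$, $N$ and $\kappa$. If $d\le2$ and all factors are exchange factors, one can take $\kappa=2N^{3/2}$.
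\end{theorem}

\begin{corollary}\label{cor:cycles}
Under the assumptions of Theorem \ref{thm:old}, there is a transformation of C-GM$'$ on which BP finds the MWM in $O\big(|E|^4(|E|+\log(\wm/c))\big)$ rounds. Its size is polynomial in $|E|$ and $\log(\wm/c)$.
\end{corollary}

For edge-disjoint cycles, C-LP is half-integral \cite{ACGPS}. With integer weights we may thus replace $c$ by $1/(2|E|)$, and the bound is polynomial in the input length.

\subsection{Proof of Theorem \ref{thm:scale}}\label{sec:tails}

{\bf Time-dependent weights.}
Let $\theta^0,\dots,\theta^L$ be real numbers, and put $\theta^t=\theta^L$ for $t>L$. Give a variable the weight $\theta^0$, and attach a tail of length $L$ whose $j$-th copy has weight $\theta^j-\theta^{j-1}$. The distribution is the same as with weight $\theta^L$ and no tail.

An equality factor passes messages on unchanged. So at time $t$ the tail sends $\theta^t-\theta^0$ to the variable, whatever it receives. The rest of the model therefore evolves as if the variable had weight $\theta^t$ at time $t$. Once the other messages are constant, those in the tail become constant within $L$ further rounds, and each copy has the same belief as the variable.

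\medskip\noindent{\bf The schedule.}
Put $S=\lceil\log_2(\wm/\eta)\rceil$ and $T_0=\lceil28\kappa^2N\rceil$. Start with $\eta_0=2^S\eta$, and halve the step after every $T_0$ stages until it equals $\eta$. Use tails to give $z_i$ and $u_i$ their weights for the step $\eta_k$ at times $2k$ and $2k+1$. Give $x_e$ its weight for the step $\eta_k$ at times $2k+1$ and $2k+2$, and its weight for $\eta_0$ at time $0$.

Since $\eta_k\mathbb Z\subseteq\eta_{k+1}\mathbb Z$, we always have $\lambda^k\in\eta_k\mathbb Z^I$. The two updates in the proof of Lemma \ref{lem:sim} therefore apply at every stage, and BP carries out \eqref{eq:iter} with the steps $\eta_k$.

Initially $R_0\le2\kappa N\wm\le28\kappa N\eta_0$. Suppose that a block of $T_0$ stages with step $\eta'$ starts with $R_k\le28\kappa N\eta'$. By \eqref{eq:sharp}, it ends with $R_k\le14\kappa N\eta'=28\kappa N(\eta'/2)$. After $S$ blocks the step is $\eta$ and $R_k\le28\kappa N\eta$. Then \eqref{eq:perc} ends the iteration within $196\kappa^2N^2$ further stages.

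\medskip\noindent{\bf The constant $\kappa$.}
If $d\le2$ and all factors are exchange factors, each row of the system defining $\Lambda$ has at most two nonzero entries, each $\pm1$. We use the standard reduction of such systems to shortest paths. Translate the given point to the origin. After doubling the rows with a single entry, each inequality reads $\epsilon\lambda_i+\epsilon'\lambda_j\le a$, with signs $\epsilon,\epsilon'$ and $a\ge-2\varepsilon$.

Form a digraph on the $2N$ nodes $\pm i$. For each inequality add two arcs of length $a$, from $-\epsilon'j$ to $\epsilon i$ and from $-\epsilon i$ to $\epsilon'j$. A solution $\lambda$ gives the feasible potential $\pm i\mapsto\pm\lambda_i$, so there is no negative cycle. Let $\pi(v)\in[-4N\varepsilon,0]$ be the least length of a path, possibly empty, ending at $v$. Averaging the two arc inequalities shows that $\lambda_i=(\pi(+i)-\pi(-i))/2$ is a solution. Its Euclidean norm is at most $2N^{3/2}\varepsilon$.\qed

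\subsection{Proof of Corollary \ref{cor:cycles}}

In C-GM$'$ we have $d\le2$, $N\le2|E|$ and $w'_{\max}\le|E|\wm$. The vertex factors are exchange factors. For a cycle factor, let $z,z'$ be the vertex sets covered by two matchings of the cycle. As the cycle is odd, their symmetric difference consists of paths, whose ends are the coordinates where $z$ and $z'$ differ. If there are at least two paths, switching both matchings along one of them gives another pair with the same sum $z+z'$. Then $z$ and $z'$ are not adjacent. So cycle factors are exchange factors too.

Let $\xi$ be feasible for the LP of C-GM$'$, and let $\xi^*$ correspond to $x^*$. On each cycle, $\xi$ is a convex combination of covered sets. The same combinations of matchings, together with the other coordinates of $\xi$, give a point $x$ feasible for C-LP. It satisfies $w\cdot x=w'\cdot\xi$ and $\|\xi^*-\xi\|_1\le2\|x^*-x\|_1$. Hence $\xi^*$ is the unique solution, with margin at least $c/2$. Now apply Theorem \ref{thm:scale} with $\eta=c/32$.\qed

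\section{Belief Propagation without Tightness}\label{sec:loose}

\subsection{Fractional Solutions}

When the LP is not tight, BP on $\eta$-GM still solves it on average. Let $\mathrm{OPT}$ be the value of the LP, and let $\lambda^\circ$ minimize $\Phi$.

\begin{theorem}\label{thm:avg}
Let $w$ and $\eta>0$ be arbitrary, and let $\bar x$ be the average of the BP estimates $x^0,\dots,x^{T-1}$. Then $w\cdot\bar x\ge\mathrm{OPT}-\frac52\eta N$. Moreover, $B\bar x$ is within Euclidean distance $2\|\lambda^\circ\|_2/(\eta T)+\sqrt{5N/T}$ of $\conv\mathcal Z$.
\end{theorem}
\begin{proof}
We have $2\eta\lambda^k\cdot s^k\ge\|\lambda^{k+1}\|_2^2-\|\lambda^k\|_2^2-\eta^2N$, and so $\sum_{k<T}\lambda^k\cdot s^k\ge-\eta NT/2$. Summing \eqref{eq:phi} and using $\Phi\ge\mathrm{OPT}$ gives the first claim.

By \eqref{eq:step}, $\|\lambda^T-\lambda^\circ\|_2^2\le\|\lambda^\circ\|_2^2+5\eta^2NT$. If $\bar z$ is the average of $z^0,\dots,z^{T-1}$, then $B\bar x-\bar z=\lambda^T/(\eta T)$. This gives the second claim.
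\end{proof}

In particular, if the estimate of $x$ converges, its limit is valid and has weight at least $\mathrm{OPT}-\frac52\eta N$. So BP does not converge when the integrality gap exceeds $\frac52\eta N$. For integer weights and $\eta<2/(5N)$, it never converges to a wrong answer. If $c$ is unknown, one can therefore restart with smaller and smaller steps, and accept the first fixed point.

The need for tightness is not special to our construction, by a known argument with graph covers \cite{VK,RT,EH}. Every rational point of $P$ is the average, over the fibres, of a valid assignment of some finite cover of the factor graph. If the LP has a gap, some cover thus has an assignment better than every assignment lifted from the base. Suppose that a transformation commutes with taking covers, as ours does when $r$ is lifted. Then BP outputs only lifted assignments, and it cannot be correct on that cover.

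\subsection{A Single Run for Every Graph}

Without locality this obstruction disappears. The construction below embeds Edmonds' algorithm in the model, so it is not a new way to compute matchings. It shows that tightness is not a limitation of BP itself. For the related observation that sum-product BP can evaluate a function network and its derivatives, see \cite{Eat}.

\begin{theorem}\label{thm:all}
Given $G$ and $\ell\geq1$, one can extend C-GM with $\mathcal C=\emptyset$ by binary variables and $0/1$-valued factors, in time polynomial in $|V|$ and $\ell$, so that the following hold.
\begin{itemize}
\item[(a)] The added variables, factors and weights do not depend on $w$. The marginal distribution of $x$ is unchanged, and every MAP assignment restricts to a MWM.
\item[(b)] For every $w\in\{0,\dots,2^\ell-1\}^E$, BP reaches a fixed point within a number of rounds polynomial in $|V|$ and $\ell$. At this fixed point the estimate of $x$ is a MWM.
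\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:all}}

{\bf Switches.}
Write $[\xi]_p^q$ for $\xi$ clipped to the interval $[p,q]$. A \emph{switch} from a bit $a$ to a bit $b$ is specified by one of the relations $a=b$, $a\ne b$, $a\le b$. It consists of a new bit $f$ and a factor requiring that $f=1$ exactly when the relation fails. By Section \ref{sec:tails}, the weight of $f$ can be prescribed at each time.

Suppose that at time $t$ this weight is $-H\le0$ and that $a$ sends $\xi$. By \eqref{eq:bp}, the message to $b$ at time $t+1$ is, for the three relations respectively,
\[
[\xi]_{-H}^{H},\qquad -[\xi]_{-H}^{H},\qquad [\xi]_0^H .
\]
We call $H$ the \emph{strength}. If $H=0$, the switch is \emph{off} and sends zero to both $a$ and $b$.

\medskip\noindent{\bf The computation.}
Consider layered networks with inputs $w_e$, in which the value of a node is a constant plus a sum of such clipped values from the preceding layer. Large strengths give exact copies, negations and doublings. The leading binary digit of an integer $\xi\in[0,2^{j+1})$ is $[\xi-2^j+1]_0^1$, so these networks can extract the digits of each $w_e$. The NAND of two digits $a,b$ is $[2-a-b]_0^1$, so they can evaluate Boolean circuits.

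Edmonds' algorithm \cite{Edm} runs in polynomial time, and so gives a circuit of polynomial size that computes a MWM $x^*$. Put $\sigma=2x^*-\mathbf 1$ and $H=2^{\ell+1}$. We obtain a network of polynomial size whose last layer, numbered $T-1\ge2$, has the values $2H\sigma_e$.

Use the bits $x_e$ as layer $0$. For each other node add a bit whose weight is the constant of that node. Realize each connection from layer $j$ to layer $j+1$ by a switch that is on at time $j$ only. At time $j$, a bit of layer $j\geq1$ receives nonzero messages only from its incoming switches, and at time $0$ all incoming messages are zero. By induction, each bit of layer $j$ sends the value of its node to its outgoing switches at time $j$.

\medskip\noindent{\bf Holding the answer.}
For each edge add a bit $a_e$ of weight zero. Join the output node of $e$ to both $x_e$ and $a_e$ by equality switches of strength $2H$, on at time $T-1$ only. Join $x_e$ to $a_e$ by three \emph{holding} switches. These are equality switches of strength $H$, on at all times $t\ge T$.

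We claim that at every time $t\ge T$, each message from $x_e$ or $a_e$ to a holding switch or a vertex factor, multiplied by $\sigma_e$, is at least $H$.

A vertex factor sends to $x_e$ the value $-\max\{0,\xi_1,\xi_2,\dots\}\le0$, where $\xi_1,\xi_2,\dots$ are the messages from its other edges. At time $T-1\ge2$, all switches send zero to $x_e$, so $x_e$ sends at most $w_e<H/2$. At time $T$, each of the two vertex messages to $x_e$ therefore lies in $[-H/2,0]$. At the same time $x_e$ and $a_e$ receive $2H\sigma_e$ from the output node. This proves the claim for $t=T$.

Suppose that the claim holds at time $t$. At time $t+1$, each holding switch sends $H\sigma_e$ in both directions, and all other switches send zero. Since $x^*$ is a matching, vertex factors send zero to its edges, and they send nonpositive messages to the other edges. Each message in the claim includes at least two of the terms $H\sigma_e$, and $0\le w_e<H/2$. So the claim holds at time $t+1$.

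From time $T+1$ on, the belief of $x_e$ thus has the sign $\sigma_e$. From time $T+2$ on, a vertex matched by $e'$ sends $-(3H+w_{e'})$ to its other edges, and all other vertex messages are zero. The messages to the bits $f$ and along their tails become constant within $O(T)$ further rounds. This proves (b).

In the distribution itself only the final weights matter, so every switch other than the holding ones is off. The network bits are then independent of $x$. Summing over $a_e$ gives $1+e^{-3H}$ and maximizing over it gives $1$, whatever the value of $x_e$. This proves (a).\qed

\section{Conclusion}\label{sec:concl}

After a local transformation, a unique and integral LP solution is all that BP needs. This holds for matchings with arbitrary odd sets and for every other finite GM, so the approach of \cite{ACGPS} does extend as its authors expected.

Three limitations remain. First, for real weights Theorem \ref{thm:main} needs a lower bound on the margin, which Theorem \ref{thm:old} does not. Second, for a general family $\mathcal C$ we give no polynomial bound on $\kappa$, and our bound without $\kappa$ is quadratic in $\wm/c$. Third, our proofs use synchronous updates and uniform initial messages, whereas the criterion of \cite{PS} allows any initialization. It would be interesting to find a local transformation free of these limitations. We have not studied the practical performance of the new models.

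\end{document}
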